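\documentclass[aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{{\cal V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Branching without extinction: An exact and permanent path-wise realization of diffusive relaxation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Independent killing and cloning of Brownian paths reproduces a relaxing Feynman-Kac kernel in the mean, but the population eventually dies out. We construct a non-anticipating killing and cloning rule that reproduces the Feynman-Kac path measure exactly, never becomes extinct, and keeps the relative counting error of order $N^{-1/2}$ at all times. The paths stay driftless and are counted without weights. Those that live forever have exactly the law of the associated Fokker-Planck diffusion. The construction works in any dimension and any domain, for every continuous potential bounded from below with an isolated ground state at energy zero.
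\end{abstract}
\maketitle

\section{Motivation.}

This paper starts from a proposal of Garbaczewski and \.{Z}aba \cite{gz1}, pursued further in \cite{gz2}. Let $H=-\frac12\Delta+\V$ have bottom eigenvalue zero, so that the kernel of $\exp(-tH)$ relaxes to a stationary profile. Release $N$ free Brownian paths from one point, kill them at the rate $\V^+=\max(\V,0)$, and clone them at the rate $\V^-=\max(-\V,0)$. We call this the {\it independent rule}. The simulations of \cite{gz1}, with $N=10^5$ and $t\le5$, concern the shifted harmonic potential and the interval with absorbing ends. They show that the number $N(t)$ of living paths, divided by $N$, follows the spatial integral $K(t)$ of the kernel up to its plateau.

Under the independent rule the plateau cannot last. The mean of $N(t)$ is correct, but its variance grows at least linearly in $t$ and extinction is certain (Section II.A). We give a different rule for which the picture of \cite{gz1} holds for all time.

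\subsection{Relaxation regime.}

Let $D\subseteq R^d$ be open and connected, with no regularity imposed on its boundary. Let $\V$ be continuous on $D$, with $\V\ge -v$ for some $v\ge0$. We write $E_x$ for the average over Brownian paths $\omega$ started at $x$, and $\zeta$ for their exit time from $D$. With Dirichlet boundary data, the semigroup $T_t=\exp(-tH)$ is
\be
T_tf(x)=E_x\big[e^{-\int_0^t\V(\omega_s)ds}f(\omega_t);\,t<\zeta\big]=\int_D k(x,z,t)f(z)\,dz .
\ee
Our standing assumption is that {\it the bottom of the spectrum of $H$ is an isolated eigenvalue, equal to zero}. Every confining potential satisfies it after subtraction of its ground state energy.

We use the following standard facts \cite{simon,chung}. The kernel $k$ is symmetric, continuous, strictly positive, and at most $e^{vt}$ times the heat kernel. The $L^2$-normalized ground state $\psi=\rho_*^{1/2}$ is unique, strictly positive and bounded. It satisfies $T_t\psi=\psi$, and $k(x,z,t)\to\psi(x)\psi(z)$ as $t\to\infty$. By interior regularity $\psi\in W^{2,p}_{loc}$ for all $p<\infty$. Thus the drift $b=\nabla\ln\psi$ is continuous, and It\^o's formula applies in Krylov's form \cite{krylov}.

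Fix the release point $y\in D$. The process
\be\label{M}
M_t=e^{-\int_0^t\V(\omega_s)ds}\,\frac{\psi(\omega_t)}{\psi(y)}\,1_{\{t<\zeta\}}
\ee
is a martingale, with $dM=M\,b(\omega)\cdot d\omega$ before $\zeta$. It is the density, on paths up to time $t$, of the law $Q$ of the Fokker-Planck diffusion
\be\label{Q}
dX=b(X)\,dt+dW,\qquad X_0=y .
\ee
Below, $C$, $c$ and $\lambda$ denote positive constants that never depend on time or on $N$.

\medskip\noindent{\bf Lemma 1:} {\it Let $q=a\psi$ with $a>0$, and let $T^q_t$ be the semigroup with potential $\V+q$. Then $\sup_xT^q_t1(x)\le Ce^{-\lambda t}$. Moreover $\sup_{t,x}T_t1(x)<\infty$, $\psi$ is integrable, and $T_t1(x)\to\psi(x)\int\psi$.}

\medskip\noindent{\it Proof.} Write a unit vector of $L^2$ as $f=s\psi+g$ with $g\perp\psi$. The form of $H$ at $f$ is at least the spectral gap times $\|g\|_2^2$. Also $\|\sqrt q f\|_2\ge|s|\,\|\sqrt q\psi\|_2-\|\sqrt q\|_\infty\|g\|_2$. The two bounds cannot both be small, so $H+q\ge\lambda_q>0$. The heat kernel bound then gives $\|T^q_t\|_{2\to\infty}\le Ce^{-\lambda_qt}$ for $t\ge1$. Splitting the function $1$ along the ball of radius $rt$ about $x$, we get
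\[
T^q_t1(x)\le C(rt)^{d/2}e^{-\lambda_qt}+2d\,e^{vt-r^2t/(2d)} .
\]
A large fixed $r$ proves the first claim.

Next, $T_t1=T^q_t1+\int_0^tT_{t-s}(qT^q_s1)\,ds$, where $qT^q_s1\le Ce^{-\lambda s}\psi$. Hence $T_t1$ is uniformly bounded, and by dominated convergence it tends pointwise to a multiple of $\psi$. Fatou's lemma applied to $\int k(y,z,t)dz$ shows that $\psi$ is integrable. The identity $\int\psi\,T_t1=\int\psi$ fixes the multiple. \eop

In particular $K(t)=T_t1(y)$ tends to the finite plateau $K=\psi(y)\int\psi$.

\subsection{Path integration by counting.}

A {\it forking system} is a population started with $N$ particles at $y$, with these properties:
\begin{itemize}
\item In some filtration $({\cal F}_t)$, the living particles perform independent driftless Brownian motions.
\item The only events are deaths and clonings. A clone appears at the position of its parent, and a particle that reaches $\partial D$ dies.
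\item Events occur at stopping times, finitely often in any bounded time interval.
\end{itemize}
Decisions may thus depend on other particles and on the past, but not on the future. We write $\Pp$ and $\E$ for probabilities and averages of such systems.

A particle alive at time $t$ has a continuous ancestral path on $[0,t]$, starting at $y$. For a functional $F$ of paths on $[0,t]$, let $\mu_t(F)$ be the plain sum of $F$ over the living particles, so that $N(t)=\mu_t(1)$. We compare it with the Feynman-Kac integral
\be
\Gamma_t(F)=E_y\big[e^{-\int_0^t\V(\omega_s)ds}F(\omega);\,t<\zeta\big].
\ee
The system is {\it exact} if $\E\mu_t(F)=N\Gamma_t(F)$ for all $t$ and all measurable $F\ge0$. Its mean particle density is then $Nk(y,x,t)$, and $\E N(t)=NK(t)$.

\subsection{Can a population of free paths relax forever?}

The independent rule is exact, by the classical many-to-one formula \cite{hardy,collet}. It is also a critical branching process, and such processes die out. Sharp extinction asymptotics are given in \cite{powell,hhkw}; see \cite{collet,dai} for the long-time theory with confining potentials.

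The usual remedy is population control, as in diffusion Monte Carlo or the Fleming-Viot process \cite{bhm,delmoral}. The normalized profile is then approximated uniformly in time \cite{rousset,ccjs}. The rate $N^{-1/2}$ has recently been reached for unbounded potentials, in discrete time, by Del Moral, Gerber and Jasra \cite{dgj}. The price is a bias, generally of order $1/N$ \cite{umrigar,angeli}. Exactness can be restored by a multiplicative weight \cite{delmoral,chv}, for which the standard variance bound is linear in time \cite{wkj}. Twisted particle filters \cite{wl} use the ground state to suppress this growth, but they alter the motion and keep the weights.

The lines of descent show the same defect. A Fleming-Viot process has one infinite line, its spine \cite{gk,bb}, whose law approaches $Q$ as $N\to\infty$ in the settings of \cite{bb,be}. For two Brownian particles in an interval, Burdzy, Engl\"ander and Marshall proved that the law of the spine is singular with respect to $Q$ \cite{bem}.

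We know of no earlier rule that is both exact and permanent with unweighted, driftless paths. Our main result provides one.

\medskip\noindent{\bf Theorem:} {\it Let $n_0$ be the least integer greater than $2\|\psi\|_\infty/\psi(y)$. For every $N\ge n_0$ there is a forking system with the following properties.}
\begin{enumerate}
\item[(a)] {\it It is exact.}
\item[(b)] {\it It never dies out: almost surely, $N(t)\ge2\lfloor N/n_0\rfloor$ for all $t$.}
\item[(c)] {\it Almost surely it has exactly $\lfloor N/n_0\rfloor$ infinite lines of descent. They are independent, and each has the law $Q$ of Eq.~(\ref{Q}).}
\item[(d)] {\it There are $c,C>0$, depending only on $D$, $\V$ and $y$, such that for all $t,T\ge0$, $0<\epsilon\le1$ and $|F|\le1$,}
\be\label{conc}
{\rm Var}\,\mu_t(F)\le CN,\qquad
\Pp\Big(\Big|\frac{\mu_t(F)}N-\Gamma_t(F)\Big|>\epsilon\Big)\le2e^{-c\epsilon^2N},
\ee
\be\label{sup}
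\Pp\Big(\sup_{t\le T}\Big|\frac{N(t)}N-K(t)\Big|>\epsilon\Big)\le\frac{C(1+T)}{\epsilon}\,e^{-c\epsilon^2N}.
\ee
\end{enumerate}

In Eq.~(\ref{conc}), $F$ may depend on the whole ancestral path, however long. For both models of \cite{gz1} we have $n_0=3$.

The proof has two ingredients. First, two free paths, competing under a suitable rule, produce a surviving line with exactly the law $Q$. Second, the clonings spent on this competition can be cancelled in the mean, path by path, by extra killing of the other particles. That killing also makes the families of the other particles subcritical, so their fluctuations do not accumulate.

\section{Diffusion with killing and cloning: An obstruction and a way around it.}

\subsection{Why the independent rule fails at large times.}

For a function $f$ on $D$, let $\mu_t(f)$ be its sum over the current positions. The independent rule is exact even conditionally on the past:
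\be\label{cond}
\E[\mu_t(f)\,|\,{\cal F}_s]=\mu_s(T_{t-s}f),\qquad s\le t,\quad f\ \hbox{bounded}.
\ee
This property alone excludes a permanent plateau, whatever the interaction between particles.

\medskip\noindent{\bf Proposition 1:} {\it Every forking system obeying Eq.~(\ref{cond}) satisfies}
\be\label{nogo}
\liminf_{t\to\infty}\frac{{\rm Var}\,N(t)}{Nt}\ \ge\ \psi(y)\Big(\int\psi\Big)^2\int\psi\,|\nabla\psi|^2>0 .
\ee

\noindent{\it Proof.} Fix $t$. The process $\mu_s(T_{t-s}1)=\E[N(t)|{\cal F}_s]$, $s<t$, is a martingale. By It\^o's formula, between events its quadratic variation grows at the rate $\mu_s(|\nabla T_{t-s}1|^2)$. Jumps can only add to it. Therefore
\[
{\rm Var}\,N(t)\ge N\int_0^t\!ds\int_D k(y,x,s)\,|\nabla T_{t-s}1(x)|^2dx .
\]
By Lemma 1 and interior parabolic estimates, $\nabla T_t1\to(\int\psi)\nabla\psi$ pointwise. Substitute $s=rt$ and apply Fatou's lemma. The bound is positive because $\psi$ is not constant: otherwise $\V=0$ and $D$ would have finite volume, contradicting $T_t\psi=\psi$. \eop

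\noindent{\bf Remark 1:} Extinction under the independent rule follows from a standard argument. The survival probability $u_t(x)$ of one particle started at $x$ decreases in $t$ to a limit $u$, and obeys $u_{t+s}=T_su_t-\int_0^sT_r(\V^-u_{t+s-r}^2)dr$. Let $t\to\infty$ and integrate against $\psi$. This gives $\int\psi\V^-u^2=0$, and hence $u=T_su$. The set $\{\V<0\}$ is open and nonempty, and $u$ vanishes almost everywhere on it. Since $k>0$, we get $u\equiv0$.

\subsection{Two free paths can carry a drift.}

Fix $0<\delta\le1/4$. A {\it round} started at $z\in D$ runs as follows, with time counted from its start.

\medskip\noindent
(1) Two independent Brownian particles $X^1,X^2$ leave $z$. They carry scores $w^1$ and $w^2=1-w^1$, both initially $1/2$, which solve the linear equation
\be\label{score}
dw^1=w^1\,b(X^1)\cdot dX^1-w^2\,b(X^2)\cdot dX^2 .
\ee
The equation for $w^2$ is the same with the labels exchanged.

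\noindent
(2) A threshold $\theta$ is drawn independently and uniformly from $[\delta/2,\delta]$. The round ends at the first time $\tau$ when $\max(t,|w^1_t-\frac12|)=\theta$.

\noindent
(3) Particle $i$ is declared the winner with probability $w^i_\tau$. Its position is denoted by $z'$.

\medskip
The winner then clones itself, and the two copies start the next round from $z'$. The first round starts at $y$. We call the two current competitors {\it the pair}. We write $\sigma_k$ for the end of round $k$, with $\sigma_0=0$, and $S$ for the path formed by the successive winners.

Scores only decide who wins and never enter the count $\mu_t$. Merging by weight and splitting into equal halves is the resampling step of the weighted ensemble method \cite{huber}. The feature introduced here is the continuous exchange (\ref{score}).

\medskip\noindent{\bf Lemma 2:} {\it Almost surely a round ends before either particle leaves $D$. With $\alpha=1+v/2$ and $c_0=\delta^2/1280$,}
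\be\label{round}
\E\big[e^{-\alpha\tau}\psi(z')^{-1/2}\big]\le e^{-c_0}\psi(z)^{-1/2}\qquad\hbox{for every } z\in D.
\ee

\noindent{\it Proof.} Put $b_i=b(X^i)$. Let $L^i$ be the martingale (\ref{M}) for $X^i$, with $y$ replaced by $z$. As a martingale of a Brownian filtration, $L^i$ is continuous, so it tends to zero at a finite exit time. Before that time $L^i=\exp(\int b_i\cdot dX^i-\frac12\int|b_i|^2dt)$. Hence $\int|b_i|^2dt$ diverges at a finite exit time.

During the round, $w^1$ is a local martingale with values in $[1/4,3/4]$, so its quadratic variation is finite. This variation grows at a rate of at least $(|b_1|^2+|b_2|^2)/16$. So no exit occurs up to and including $\tau$.

Now set $U_t=e^{-t}\sum_iw^i_t(L^i_t)^{-1/2}$, so that $U_0=1$. In the drift of $w^i(L^i)^{-1/2}$, the It\^o term of $(L^i)^{-1/2}$ and its covariation with $w^i$ contribute $\frac38$ and $-\frac12$ times $|b_i|^2w^i(L^i)^{-1/2}$. Thus $U$ is a nonnegative supermartingale with drift
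\[
-e^{-t}\sum_iw^i(L^i)^{-1/2}\big(1+\tfrac18|b_i|^2\big).
\]
Let $\tau'$ be the minimum of $\tau$ and the first time that $L^1$ or $L^2$ equals $2$. Put $I=\int_0^{\tau'}(1+|b_1|^2+|b_2|^2)dt$. Before $\tau'$ we have $e^{-t}w^i(L^i)^{-1/2}\ge1/8$, and so $\E U_\tau\le1-\E I/64$.

At time $\tau'$, either $\tau'=\theta$, or $|w^1-\frac12|=\theta$, or some $L^i=2$. The It\^o isometry therefore gives
\[
\frac{\delta^2}4\le\E\Big[\tau'+(w^1_{\tau'}-\tfrac12)^2+\sum_i(L^i_{\tau'}-1)^2\Big]\le5\,\E I .
\]
It follows that $\E U_\tau\le1-c_0$. Finally, $\V\ge-v$ implies $\psi(z)/\psi(X^i_\tau)\le e^{v\tau}/L^i_\tau$. Averaging over the choice of the winner gives Eq.~(\ref{round}). \eop

Iterating Eq.~(\ref{round}) and bounding $\psi$ by its supremum, we find for rounds started from any $z$
\be\label{tail}
\Pp(\sigma_k\le t)\le e^{\alpha t-c_0k}\big(\|\psi\|_\infty/\psi(z)\big)^{1/2}.
\ee
Hence the number of rounds in a bounded time interval has a finite mean, and the pair exists forever.

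\subsection{The pair seen from one path.}

We need the mean number of pair members that follow a given path. We obtain it from a tagged line, as is usual for branching processes \cite{hardy}.

Take a Brownian path $\omega$ from $y$. Independently, take an auxiliary noise $\xi$, consisting of a Brownian motion $W'$ and thresholds $\theta_1,\theta_2,\dots$. Run successive rounds in which particle 1 always follows $\omega$. Particle 2 starts each round from the current position of $\omega$ and moves with the increments of $W'$. No winner is drawn. We again write $\sigma_k$ for the ends of the rounds, and we put $w=w^1$.

These times increase to $\zeta$. Indeed, $\sigma_k<\zeta$ by Lemma 2. A round that starts in a given compact subset of $D$ lasts at least some fixed time with probability at least $1/2$, because $b$ is bounded near that set. By the conditional Borel-Cantelli lemma, the $\sigma_k$ cannot accumulate before $\zeta$.

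For $t<\zeta$ define the multiplicity $m_t=2\prod_{\sigma_k\le t}(2w_{\sigma_k-})$, where $k\ge1$. Let $\langle\cdot\rangle$ denote the average over $\xi$ with $\omega$ fixed, and set
\be\label{kappa}
\kappa_t=\langle m_t\rangle,\qquad
J^+_t=\Big\langle\sum_{\sigma_k\le t}m_{\sigma_k-}\,w_{\sigma_k-}\Big\rangle,\qquad
J^-_t=\Big\langle\sum_{\sigma_k\le t}m_{\sigma_k-}\,(1-w_{\sigma_k-})\Big\rangle .
\ee
These are non-anticipating functionals of $\omega$ alone.

In each round the two competitors are exchangeable. A competitor continues with probability equal to its score, and is then doubled. Induction on the number of rounds therefore gives, for every non-anticipating $\Phi(t,\omega)\ge0$,
\begin{align}
\E\sum_{i=1,2}\Phi(t,X^i)&=E_y[\kappa_t\Phi(t,\omega);\,t<\zeta],\label{m1}\\
\E\sum_{i=1,2}w^i_t\,\Phi(t,X^i)&=E_y[\langle m_tw_t\rangle\Phi(t,\omega);\,t<\zeta],\label{m2}\\
\E\sum_{k\ge1}\Phi(\sigma_k,X^{\pm,k})&=E_y\int_{[0,\zeta)}\Phi(s,\omega)\,dJ^\pm_s .\label{m3}
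\end{align}
The left-hand sides refer to the actual pair of Section II.B. There $X^i$ is the full ancestral path of a pair member, while $X^{+,k}$ and $X^{-,k}$ are those of the winner and the loser of round $k$.

\medskip\noindent{\bf Lemma 3:} {\it For each $t$, $\langle m_tw_t\rangle=M_t$ almost surely on $\{t<\zeta\}$. For almost every $\omega$, the functions $J^\pm$ are finite, continuous and nondecreasing on $[0,\zeta)$, and on that interval}
\be\label{bounds}
\kappa_t=2+J^+_t-J^-_t,\qquad M_t\le\kappa_t\le\frac{M_t}{\frac12-\delta}.
\ee

\noindent{\it Proof.} At the end of a round, $m$ is multiplied by $2w$ and $w$ is reset to $1/2$. So $mw$ is continuous, and it starts at $1$. Equation (\ref{score}) and $dM=Mb\cdot d\omega$ give
\[
d\Big(\frac{mw}M\Big)=-\frac{m(1-w)}{M}\,b(X^2)\cdot dW',\qquad t<\zeta .
\]
The noise $d\omega$ has cancelled. Since $W'$ is independent of $\omega$, the ratio $mw/M$ is a nonnegative local martingale on $[0,\zeta)$ even when the whole of $\omega$ is given. Fatou's lemma yields $\langle m_tw_t\rangle\le M_t$. On the other hand, Eq.~(\ref{m2}) with $\Phi=1$ gives $E_y[\langle m_tw_t\rangle;t<\zeta]=1=E_yM_t$. Hence equality holds.

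By Eqs.~(\ref{m3}) and (\ref{tail}), $J^\pm$ are finite. The jump of $m$ at the end of a round is $mw-m(1-w)$, which gives the identity in Eq.~(\ref{bounds}).

Fix $\omega$, $W'$ and $\theta_1,\dots,\theta_{k-1}$. Then $\sigma_k$ is the first passage time of a continuous function through the level $\theta_k$, so it is strictly increasing in $\theta_k$. As $\theta_k$ has no atoms, the law of $\sigma_k$ given $\omega$ has none. Thus $J^\pm$ and $\kappa$ are continuous. The inequalities follow from $\frac12-\delta\le w\le1$, first for rational $t$ and then by continuity. \eop

\noindent{\bf Proposition 2:} {\it The line of winners $S$ has the law $Q$. If $\nu_l$ is the number of rounds that end in $(l,l+1]$, then $\sup_{l\ge0}\E e^{c\nu_l}<\infty$ for some $c>0$.}

\medskip\noindent{\it Proof.} Within a round the scores are bounded martingales. So $w^i_t$ is the conditional probability, at time $t$, that particle $i$ will win. By Eq.~(\ref{m2}) and Lemma 3, $\E\Phi(t,S)=E_y[M_t\Phi(t,\omega)]$. This is the first claim.

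Under $Q$, the mean of $1/\psi$ after time $s$, starting from $x$, is $T_s1(x)/\psi(x)\le e^{vs}/\psi(x)$. Hence $e^{-vt}/\psi(S_t)$ is a supermartingale in the filtration of $S$, and $\E[1/\psi(S_l)]=K(l)/\psi(y)$. The maximal inequality and Lemma 1 give
\[
\Pp\Big(\sup_{l\le t\le l+1}1/\psi(S_t)\ge r\Big)\le C/r ,
\]
uniformly in $l$. Let $\sigma\in(l,l+\delta]$ be the first end of a round after time $l$. Then $\E\,\psi(S_\sigma)^{-1/2}\le C$. Applying Eq.~(\ref{tail}) to the rounds that follow $\sigma$, we obtain $\Pp(\nu_l>k)\le Ce^{-c_0k}$. \eop

\section{Permanent relaxation: Direct path-wise analysis.}

\subsection{Trajectory generation.}

Choose $\delta\le1/4$ so that $(\frac12-\delta)\,n_0\,\psi(y)>\|\psi\|_\infty$. Divide the $N$ initial particles into $\lfloor N/n_0\rfloor$ {\it colonies}, with sizes between $n_0$ and $2n_0-1$. Colonies evolve independently, so it suffices to describe one, of initial size $n$.

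Along a path $\omega$ and for $t<\zeta$, set
\be\label{beta}
R_t=n\,e^{-\int_0^t\V(\omega_s)ds},\qquad\beta_t=R_t-\kappa_t .
\ee
Here $R_t$ is the mean multiplicity that exactness requires, and $\beta_t$ is the part that the pair does not supply. Since $M_t=R_t\psi(\omega_t)/(n\psi(y))$, Eq.~(\ref{bounds}) and the choice of $\delta$ show that $\beta_t>0$. Put $\gamma=v+1$ and define
\be\label{A}
A_t(\omega)=\int_0^t\frac{dJ^+_s+\big(\V(\omega_s)+\gamma\big)\kappa_s\,ds}{\beta_s},\qquad t<\zeta .
\ee
This functional is finite, continuous and non-anticipating. Because $\V+\gamma\ge1$ and $\kappa/\beta\ge M/R$, it satisfies
\be\label{Aq}
dA_t\ge q(\omega_t)\,dt,\qquad q=\frac{\psi}{n\psi(y)} .
\ee

Two of the $n$ particles form the pair, and the others are called {\it ordinary}. The colony evolves by the following rules.

\medskip\noindent
(1) The pair plays the rounds of Section II.B. At the end of each round the winner clones itself and the loser becomes ordinary.

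\noindent
(2) Each pair member also clones itself at the constant rate $\gamma$. These clones are ordinary.

\noindent
(3) An ordinary particle has only ordinary descendants, and

(a) it follows the independent rule, cloning at the rate $\V^-$ and dying at the rate $\V^+$ or at $\partial D$;

(b) it is also killed with the hazard $dA_t$, evaluated on its own ancestral path.

\medskip
We call {\it founders} the $n-2$ initial ordinary particles, the losers, and the clones made under (2). Only finitely many appear in a bounded time interval.

To implement (3), first grow the family of each founder by (3a), and then prune it by (3b) with independent exponential clocks. Before pruning, the mean measure of ancestral paths is absolutely continuous with respect to Wiener measure, by Eqs.~(\ref{m1}) and (\ref{m3}). So the exceptional paths in Lemma 3 are almost surely never met.

Each family is dominated by a pure birth process of rate $v$. We have thus defined a forking system. Every pair exists forever, which proves part (b) of the Theorem.

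\subsection{Trajectory counting: The mean and the infinite lines.}

For $s\le t<\zeta$ put
\[
G_{s,t}(\omega)=\exp\Big[-\int_s^t\V(\omega_r)dr-(A_t-A_s)\Big].
\]
Consider a founder that appears at time $s$. The many-to-one formula for (3a) gives each Brownian continuation of its path the mean multiplicity $\exp(-\int_s^t\V)$ at time $t$. Pruning retains that line with probability $e^{-(A_t-A_s)}$. So the mean multiplicity of its descendants is $G_{s,t}$.

We sum over the three kinds of founders, using Eqs.~(\ref{m1}), (\ref{m3}) and the strong Markov property. The mean of the sum of $F$ over the ordinary particles is then $E_y[\tilde\beta_tF;\,t<\zeta]$, where
\be\label{duh}
\tilde\beta_t=(n-2)\,G_{0,t}+\int_0^tG_{s,t}\,\big(dJ^-_s+\gamma\kappa_s\,ds\big).
\ee
Along each path, $\tilde\beta$ is the unique solution of the linear equation
\be\label{ode}
d\tilde\beta=-\V\tilde\beta\,dt-\tilde\beta\,dA+dJ^-+\gamma\kappa\,dt,\qquad\tilde\beta_0=n-2 .
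\ee
By Eqs.~(\ref{bounds}), (\ref{beta}) and (\ref{A}), the function $\beta$ satisfies $\beta_0=n-2$ and
\[
d\beta=-\V(\beta+\kappa)\,dt-dJ^++dJ^-=-\V\beta\,dt-\beta\,dA+dJ^-+\gamma\kappa\,dt .
\]
Hence $\tilde\beta=\beta$. Adding the contribution (\ref{m1}) of the pair, we find the mean
\[
E_y[(\kappa_t+\beta_t)F;\,t<\zeta]=n\,\Gamma_t(F)
\]
for the colony. Summation over the colonies proves part (a).

By Eq.~(\ref{Aq}), each founder's family is contained in a Markov branching family with cloning rate $\V^-$ and killing rate $\V^++q$. Given the history of the pair and of its clonings, these dominating families are independent. If $Z_t$ is the size of one of them at age $t$, started from $x$, then Lemma 1 gives
\be\label{sub}
\E_xZ_t=T^q_t1(x)\le Ce^{-\lambda t}.
\ee
So every founder's family dies out almost surely. An infinite line of descent must therefore stay in the pair forever, that is, win every round. Each colony thus has exactly one such line, namely $S$. Proposition 2 now proves part (c).

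\subsection{Trajectory counting: Fluctuations.}

We first show that the size $N_1(t)$ of one colony has an exponential moment that is bounded in time.

Choose $t_0$ with $\sup_x\E_xZ_{t_0}\le1/4$. For $t\le t_0$, $Z_t$ is dominated by a fixed geometric random variable, the size at time $t_0$ of a pure birth process of rate $v$. A second order expansion gives $r_0>0$ with
\[
\sup_x\E_x(1+r)^{Z_{t_0}}\le1+r/2,\qquad0\le r\le r_0 .
\]
For small $h>0$ let $f(t)=\sup_x\E_xe^{hZ_t}-1$. Then $f\le Ch\le r_0$ on $[0,t_0]$. By the branching property, $f(t+t_0)\le f(t)/2$ whenever $f(t)\le r_0$. Hence $f(t)\le Ch\,2^{-t/t_0}$ for all $t$.

Let $I_l$ be the number of founders that appear in $(l,l+1]$. It equals $\nu_l$ plus a Poisson variable of mean $2\gamma$. By Proposition 2, $\sup_l\E e^{cI_l}<\infty$ for some $c>0$. Conditioning on the pair and its clonings, we get
\[
\E e^{hN_1(t)}\le e^{Ch}\,\E\exp\Big(Ch\sum_{0\le l<t}2^{-(t-l)/t_0}I_l\Big).
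\]
The sum of the coefficients $2^{-(t-l)/t_0}$ is bounded in $t$. Jensen's inequality for the corresponding convex combination of the $I_l$ gives, for small $h$,
\be\label{expm}
\sup_{t\ge0}\E e^{hN_1(t)}<\infty .
\ee
No independence of the $I_l$ is needed. Only finitely many colony sizes occur, so one $h$ serves all colonies.

If $|F|\le1$, then $\mu_t(F)$ is a sum of at most $N$ independent terms, each bounded in modulus by a colony size. Its mean is $N\Gamma_t(F)$. Equation (\ref{expm}) and Bernstein's inequality for sub-exponential variables \cite{vershynin} prove Eq.~(\ref{conc}).

It remains to prove Eq.~(\ref{sup}). Write $N(t)=N+B(t)-B'(t)$, where $B$ and $B'$ count all clonings and all deaths. In one colony, the number of clonings in $(l,l+1]$ is dominated by the total size, after unit time, of $N_1(l)+I_l$ independent pure birth processes of rate $v$. The number of deaths is at most $N_1(l)$ plus the number of clonings. Both numbers therefore have exponential moments bounded in $l$.

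The function $\E B$ is continuous, because $J^+$ is continuous and all other clonings occur at bounded rates. So is $\E B'=N+\E B-NK(t)$. We can thus divide $[l,l+1]$ into at most $C/\epsilon$ intervals, on each of which $\E B+\E B'$ increases by at most $\epsilon N/4$. Apply Bernstein's inequality, with deviation $\epsilon N/4$, to $N(l)$ and to $B(s)-B(l)$ and $B'(s)-B'(l)$ at each division point $s$. Since $B$ and $B'$ are monotone, these bounds imply $|N(t)-NK(t)|\le\epsilon N$ throughout $[l,l+1]$. A union bound over the division points and the integers $l\le T$ gives Eq.~(\ref{sup}). The Theorem is proved. \eop

\noindent{\bf Remark 2:} The threshold $n_0$ and the number of infinite lines are optimal up to constant factors. Suppose that an exact system has $j$ lines of law $Q$, descending from distinct initial particles. Comparing densities at time $t$ gives $j\,k(y,x,t)\psi(x)/\psi(y)\le Nk(y,x,t)$. Hence $j\le N\psi(y)/\|\psi\|_\infty$. Our system has $j=\lfloor N/n_0\rfloor$, with $n_0\le3\|\psi\|_\infty/\psi(y)$.

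\medskip\noindent{\bf Remark 3:} The proof also works with any $n\ge n_0$ in place of $n_0$, with constants that depend on $n$. For large $n$, all but two members of a colony follow the independent rule, apart from the killing (3b). With a single colony, parts (a) and (b) show that one pair is enough to make an exact system of any size immortal.

\subsection{Harmonic potential.}

Let $D=R$, $\V(x)=(x^2-1)/2$ and $y=0$. Then $\psi(x)=\pi^{-1/4}e^{-x^2/2}$, $b(x)=-x$ and $K(t)=[2/(1+e^{-2t})]^{1/2}$. Here $n_0=3$, and we may take $\delta=1/8$. The score equation reads
\be
dw=-w\,X^1dX^1+(1-w)\,X^2dX^2 .
\ee
For every $N\ge3$ the population survives forever. Its mean size is exactly $NK(t)\to\sqrt2\,N$, and its standard deviation is at most $C\sqrt N$ at all times. The infinite lines are Ornstein-Uhlenbeck processes, although no particle is ever subject to a drift.

For the independent rule, the right-hand side of Eq.~(\ref{nogo}) equals $(2/3)^{3/2}$. It describes a relative variance of order $t/N$, which is small in the range simulated in \cite{gz1}.

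\subsection{Interval with absorbing ends.}

Let $D=(-1,1)$, $\V=-\pi^2/8$ and $y=0$. Then $\psi(x)=\cos(\pi x/2)$, $K=4/\pi$, and again $n_0=3$ and $\delta=1/8$. The right-hand side of Eq.~(\ref{nogo}) equals $16/(3\pi)$. The score equation is
\be
dw=-\frac\pi2\Big[w\tan\Big(\frac{\pi X^1}2\Big)dX^1-(1-w)\tan\Big(\frac{\pi X^2}2\Big)dX^2\Big].
\ee
The infinite lines are exactly Brownian motions conditioned to stay in the interval forever. Discarding the losers leaves a two-particle system that differs from the Fleming-Viot process of \cite{bem} only in when the winner is chosen and how. Two free particles thus suffice to generate the conditioned process, although the Fleming-Viot rule does not generate it.

\section{Outlook.}

The relaxation of a Feynman-Kac kernel has a path-wise realization that lasts forever. One population of free paths represents both of the objects linked by the ground state transformation. Counting all living paths gives the Feynman-Kac measure, and following a path that never ends gives the Fokker-Planck diffusion. The Theorem also covers the superharmonic and double-well potentials explored numerically in \cite{gz2}.

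Proposition 1 shows that something must be given up, namely exactness conditional on the past. Our rule also gives up the spatial separation of killing and cloning in \cite{gz1}: it allows some cloning where $\V>0$ and some killing where $\V<0$. It uses the ground state, and the hazard (\ref{A}) is defined through an average rather than in closed form. It is therefore a description of relaxation with known $\rho_*$, and not a method for computing an unknown ground state.

Two questions remain open. The first is whether the hazard can be replaced by one with finite memory. The second is whether an exact system can keep $N(t)$ within a bounded distance of $NK(t)$, rather than within order $\sqrt N$.

\end{document}
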